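\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,tikz-cd}

\DeclareMathOperator{\Dv}{Dv}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}[1]{k\langle{#1}\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\title[B\'ezout monoids in size aleph one]{The representation problem for B\'ezout monoids in size aleph one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\Dv R$ for the monoid of finitely generated ideals of a commutative ring~$R$. It has been conjectured that the monoids $\Dv R$, for $R$ a B\'ezout ring, are exactly the B\'ezout monoids studied by Bosbach and by \'Anh, M\'arki, and V\'amos. We prove this up to cardinality~$\aleph_1$.
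\begin{thm}
Every B\'ezout monoid with at most $\aleph_1$ elements is isomorphic to $\Dv R$ for some B\'ezout ring~$R$.
\end{thm}
The proof goes through a lifting theorem for a single homomorphism, which also gives the following.
\begin{enumerate}
\item Every homomorphism between countable B\'ezout monoids is induced by a homomorphism of B\'ezout rings. The same holds for diagrams over forests whose nodes have countable height.
\item Every B\'ezout monoid, of any size, has an ultrapower of the form $\Dv R$ with $R$ B\'ezout. Hence the B\'ezout monoid axioms imply every first-order law of divisibility in B\'ezout rings.
\end{enumerate}
For countable monoids, $R$ can be chosen to be a quotient of a B\'ezout domain. We show that this is no longer possible in size~$\aleph_1$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The finitely generated ideals of a commutative unital ring~$R$ form a monoid under multiplication. This monoid $\Dv R$, ordered by reverse inclusion, is the \emph{divisibility monoid} of~$R$. The ring is \emph{B\'ezout} if all those ideals are principal, and \emph{arithmetical} if its ideal lattice is distributive. By the Krull--Kaplansky--Jaffard--Ohm Theorem (cf.~\cite{Ohm}), the divisibility monoids of B\'ezout \emph{domains} are the positive cones of Abelian lattice-ordered groups ($\ell$-groups), with a zero adjoined. For rings with zero divisors, the proposed counterpart is the following notion, due to Bosbach~\cite{Bos}.

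\begin{definition}[{\cite[Definition~1.1]{AMV}}]\label{D:Bez}
A \emph{B\'ezout monoid} is a commutative monoid~$S$ with zero such that:
\begin{enumerate}[\upshape (i)]
\item divisibility is a partial order $\leq$ that makes $S$ a distributive lattice;
\item multiplication distributes over $\wedge$ and $\vee$;
\item if $d=a\wedge b$ and $a=da_1$, then $b=db_1$ for some $b_1$ with $a_1\wedge b_1=1$.
\end{enumerate}
\end{definition}

The divisibility monoid of every arithmetical ring is a B\'ezout monoid \cite[Proposition~1.6]{AMV}. The \emph{representation problem} asks for the converse. It appears in two forms:
\begin{itemize}
\item \'Anh, M\'arki, and V\'amos~\cite{AMV} ask, in 2012, whether B\'ezout monoids describe divisibility in B\'ezout rings.
\item \'Anh, Kearnes, and Szendrei~\cite{AKS} state, in 2019, the conjecture that every B\'ezout monoid is the divisibility monoid of an arithmetical ring, and call it a major open problem. By a result of D.\,D. Anderson, the two forms are equivalent (cf. \cite[\S~4]{AKS}).
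\end{itemize}

Positive answers have been obtained for semihereditary B\'ezout monoids (\'Anh and Siddoway~\cite{AS1}), for B\'ezout monoids with a single minimal $m$-prime filter (\'Anh and Siddoway~\cite{AS2}), and for Vasconcelos monoids \cite[Theorem~4.6]{AKS}. Those theorems allow any cardinality, but each of them imposes a special structure on the zero divisors. To our knowledge, the general case has not been treated even for countable monoids.

We impose no structural condition, and bound the size instead (Corollary~\ref{C:Al1}).

\begin{thm}
A monoid of cardinality at most $\aleph_1$ is the divisibility monoid of a B\'ezout ring if and only if it is a B\'ezout monoid.
\end{thm}

The ring can be taken of stable range one, and an algebra over any prescribed countable field. We make no claim about the conjecture itself beyond~$\aleph_1$. Its first-order form, however, is settled without any restriction on size: \emph{a first-order sentence holds in the divisibility monoids of all B\'ezout rings if and only if it follows from Definition~\textup{\ref{D:Bez}}} (Corollary~\ref{C:FO}).

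A natural way to represent a B\'ezout monoid is to write it as a quotient of the positive cone of an $\ell$-group, and then to take the corresponding quotient of a B\'ezout domain. We prove in Section~\ref{S:Dom} that quotients of B\'ezout domains suffice for countable monoids, and that they do not suffice in size~$\aleph_1$.

The theorem above comes from a statement about countable rings equipped with what we call an \emph{atlas} (Definition~\ref{D:Atlas}). Every countable B\'ezout monoid is represented by such a ring.

\begin{thm}[special case of Theorem~\ref{T:Main}]
Let $A$ be a B\'ezout ring with an atlas for the valuation $a\mapsto aA$, let $T$ be a countable B\'ezout monoid, and let $\varphi\colon\Dv A\to T$ be a homomorphism. Then $\varphi=\iota\circ\Dv f$ for some B\'ezout ring $B$ with an atlas, some homomorphism $f\colon A\to B$ compatible with the atlases, and some isomorphism $\iota\colon\Dv B\to T$.
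\end{thm}

\section{Strategy of the proof}\label{S:Strategy}

We use the plan by which Plo\v{s}\v{c}ica and Wehrung~\cite{PW} characterized the lattices of principal $\ell$-ideals of Abelian $\ell$-groups up to size~$\aleph_1$. Their idea is to prove that a \emph{given} countable solution can be extended, and then to iterate $\omega_1$ times. The extension is built as a homomorphism from a free object to the target, in finite increments of two kinds that go back to Wehrung~\cite{W}. A \emph{Domain Step} adds a hyperplane. A \emph{Closure Step} creates, in the source, a witness for an inequality that holds in the target.

Our free objects are polynomial rings $k[X]$ whose variables have values in a B\'ezout monoid~$S$. The value $v(p)$ of a polynomial is the meet of the values of its monomials. As in the Jaffard--Ohm construction, we invert the polynomials of value~$1$. Killing those of value~$0$ then gives a ring~$\kk{X}$. Our Domain Step (Section~\ref{S:DomStep}) separates two monomials by a change of variables, which amounts to subdividing along the hyperplane where their values agree. Our Closure Step (Section~\ref{S:Steps}) turns an inequality $v(a)\leq v(b)$ into a divisibility $a\mid b$. These two steps settle the countable case.

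In~\cite{PW}, the increments are performed over a whole countable free object. Doing the same with free $\ell$-groups would exhibit $S$ as a quotient of a positive cone, which Theorem~\ref{T:NoDom} rules out. We therefore enter the old ring one finite piece at a time, by means of a third step, the \emph{Amalgamation Step}. This is the main new point. It applies to embeddings $\kk{X}\to\kk{Y}$ that are homogeneous for some $\ZZ^X$-grading (Section~\ref{S:Graded}). Two such embeddings can be made to agree up to units, and the gradings allow us to absorb those units by rescaling the variables.

Reaching $\aleph_1$ by amalgamating finite pieces is a classical device; see Huhn~\cite{Huhn} and Dobbertin~\cite{Dob}, and Kubi\'s~\cite{Kub} for a categorical account.

\section{Basic concepts and terminology}\label{S:Basic}

We fix a countable field~$k$. Rings are commutative and unital, and finite sets count as countable. A ring $R$ has \emph{stable range one} if $aR+bR=R$ implies that some $a+ub$ is invertible. A \emph{forest} is a poset in which the predecessors of each element are well-ordered.

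In a B\'ezout monoid, $1$ is the least element and $0$ is the largest, so the empty meet is~$0$. A \emph{homomorphism} of B\'ezout monoids is a map preserving products, meets, $0$, and~$1$. A homomorphism $f\colon A\to B$ of B\'ezout rings induces the homomorphism $\Dv f\colon aA\mapsto f(a)B$.

\begin{lemma}\label{L:Basic}
Let $a,b,c$ be elements of a B\'ezout monoid.
\begin{enumerate}[\upshape (1)]
\item There are $d,a_1,b_1$ such that $a=da_1$, $b=db_1$, and $a_1\wedge b_1=1$.
\item If $a\wedge b=a\wedge c=1$, then $a\wedge bc=1$.
\item If $ab=a$, then there is $w$ such that $aw=0$ and $b\wedge w=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from Definition~\ref{D:Bez}(iii), and (3) is that axiom for the pair $(a,0)$. For (2), we have $a\wedge bc=a\wedge ac\wedge bc=a\wedge(a\wedge b)c=a\wedge c=1$.
\end{proof}

\begin{definition}\label{D:Val}
Let $S$ be a B\'ezout monoid. A \emph{valuation} on a $k$-algebra $A$ is a map $v\colon A\to S$ such that
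\[
v(0)=0,\qquad v(1)=1,\qquad v(ab)=v(a)v(b),\qquad v(a+b)\geq v(a)\wedge v(b).
\]
We call $A$ an \emph{$S$-valued algebra} if, in addition, every element of value $0$ is zero and every element of value $1$ is invertible. A \emph{morphism} of $S$-valued algebras is a $k$-algebra homomorphism that preserves values. An $S$-valued algebra $A$ is \emph{closed} if, for all $a,b\in A$,
\begin{enumerate}[\upshape (C1)]
\item there is $u\in A$ such that $a+ub$ divides both $a$ and $b$;
\item if $v(a)\leq v(b)$, then $a$ divides $b$.
\end{enumerate}
\end{definition}

Invertible elements have value~$1$, and morphisms are injective. A directed colimit of $S$-valued algebras is an $S$-valued algebra, which is closed if all the terms are.

Let $v$ be any valuation on a $k$-algebra~$A$. It extends, by the rule $v(a/q)=v(a)$, to the localization $A_v$ of $A$ at the elements of value~$1$. The elements of value $0$ form an ideal of~$A_v$, and $v$ is constant on its cosets. The quotient is an $S$-valued algebra, the \emph{reduction} of $(A,v)$. Every value-preserving homomorphism from $A$ to an $S$-valued algebra factors uniquely through the reduction.

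\begin{lemma}\label{L:Closed}
Let $A$ be a closed $S$-valued algebra whose valuation is onto~$S$. Then $A$ is a B\'ezout ring of stable range one, and $aA\mapsto v(a)$ is an isomorphism from $\Dv A$ onto~$S$.
\end{lemma}

\begin{proof}
By (C1), every ideal $aA+bA$ has a generator of the form $a+ub$. This gives the first assertion. By (C2), $aA\supseteq bA$ if and only if $v(a)\leq v(b)$, which gives the second.
\end{proof}

\section{The Domain Step}\label{S:DomStep}

\emph{Standing hypothesis for Sections~\ref{S:DomStep}--\ref{S:Steps}}: $S$ is a B\'ezout monoid.

A \emph{weighted set} is a finite set $X$ of variables, together with a map $v\colon X\to S$. We extend $v$ multiplicatively to monomials. For $p\in k[X]$, we let $v(p)$ be the meet of the values of the monomials occurring in~$p$, and we call $p$ \emph{primitive} if $v(p)=1$. Plainly $v(p+q)\geq v(p)\wedge v(q)$, with equality if $p$ and $q$ have no monomial in common. Also, $v(dp)=v(d)v(p)$ for every monomial~$d$.

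A \emph{grading} of $X$ is a map $\delta$ from $X$ to an Abelian group. It assigns a degree $\delta(m)$ to every monomial~$m$. A polynomial is \emph{homogeneous of degree $e$} if all its monomials have degree~$e$. We write $(e_x\mid x\in X)$ for the standard basis of~$\ZZ^X$, and we also use the letter $\delta$ for the linear extension of $\delta$ to~$\ZZ^X$.

\begin{definition}\label{D:Subst}
A \emph{substitution} from a weighted set $X$ to a weighted set $Y$ is a $k$-algebra homomorphism $\sigma\colon k[X]\to k[Y]$ such that, for some grading $\delta\colon Y\to\ZZ^X$, each $\sigma(x)$ is a monomial of value $v(x)$ and degree~$e_x$.
\end{definition}

A substitution sends distinct monomials to distinct monomials. Hence it is injective, and it preserves the values of all polynomials. Composing the gradings shows that a composite of substitutions is a substitution. An inclusion of weighted sets is a substitution, which we describe as \emph{adjoining variables}.

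The next proof adapts the standard algorithm for principalizing monomial ideals (cf. Goward~\cite{Gow}).

\begin{lemma}\label{L:Two}
For all monomials $m,m'$ in a weighted set $X$, there are a substitution $\sigma$ and monomials $d,n,n'$ such that $\sigma(m)=dn$, $\sigma(m')=dn'$, and $v(n)\wedge v(n')=1$.
\end{lemma}

\begin{proof}
Let $\varepsilon(x)\in\ZZ$ be the exponent of $x$ in $m/m'$. Call a pair $(x,y)$ \emph{bad} if $\varepsilon(x)>0>\varepsilon(y)$ and $v(x)\wedge v(y)\neq1$. Its \emph{gap} is $\varepsilon(x)-\varepsilon(y)$. If there is no bad pair, we take for $\sigma$ the identity and for $d$ the greatest common divisor of $m$ and~$m'$, and we apply Lemma~\ref{L:Basic}(2) repeatedly.

Otherwise, let $(x,y)$ be a bad pair of largest gap~$h$. Write $v(x)=ca$ and $v(y)=cb$ with $a\wedge b=1$. Give $X\sqcup\{z\}$ the weights
\[
v'(x)=a,\qquad v'(y)=b,\qquad v'(z)=c,
\]
the other weights being unchanged. Set $\sigma(x)=xz$ and $\sigma(y)=yz$, and let $\sigma$ fix the other variables. This is a substitution, as we see by giving $z$ degree $0$ and each $t\in X$ degree~$e_t$. In $\sigma(m)/\sigma(m')$, the exponents on $X$ are the same as before, and $z$ has exponent $\varepsilon(x)+\varepsilon(y)$.

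Since $v'\leq v$ on $X$, any pair in $X\times X$ that is now bad was already bad. The pair $(x,y)$ is no longer bad. If $(z,t)$ is bad, then $(x,t)$ was bad, because $c\leq v(x)$. So the gap of $(z,t)$ is
\[
\varepsilon(x)+\varepsilon(y)-\varepsilon(t)<\varepsilon(x)-\varepsilon(t)\leq h.
\]
Symmetrically, every bad pair $(t,z)$ has gap less than~$h$. Thus no bad pair has gap above~$h$, and fewer have gap~$h$. We conclude by induction on the largest gap and, within that, on the number of bad pairs attaining it.
\end{proof}

\begin{lemma}[The Domain Step]\label{L:Dom}
Let $p,p'\in k[X]$, not both zero. Then there are a substitution $\sigma$, a monomial $d$, and polynomials $r,r'$ such that
\[
\sigma(p)=dr,\qquad\sigma(p')=dr',\qquad v(r)\wedge v(r')=1.
\]
\end{lemma}

\begin{proof}
Let $m_1,\dots,m_l$ be the monomials occurring in $p$ or~$p'$. It suffices to find $\sigma$ and monomials $d,n_i$ such that $\sigma(m_i)=dn_i$ and $\bigwedge_iv(n_i)=1$. We argue by induction on~$l$. For $l=1$, take $d=m_1$.

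Suppose that $\sigma$, $d$, and the $n_i$ have been found for $m_1,\dots,m_{l-1}$. Lemma~\ref{L:Two} gives a substitution $\tau$ with $\tau(d)=d'n$, $\tau\sigma(m_l)=d'n'$, and $v(n)\wedge v(n')=1$. Then $\tau\sigma(m_i)=d'\cdot n\tau(n_i)$ for $i<l$, and
\[
\bigwedge\nolimits_{i<l}v(n\tau(n_i))\wedge v(n')=v(n)\wedge v(n')=1.\qedhere
\]
\end{proof}

The conclusion of Lemma~\ref{L:Dom} persists under further substitutions. Hence one substitution can serve finitely many pairs $(p,p')$.

\begin{lemma}\label{L:Gauss}
The map $v\colon k[X]\to S$ is a valuation.
\end{lemma}

\begin{proof}
It remains to prove that $v(pq)=v(p)v(q)$ for nonzero $p$ and~$q$. By Lemma~\ref{L:Dom}, applied to $(p,0)$ and $(q,0)$, some substitution turns each of $p$ and $q$ into a monomial times a primitive polynomial. So we may assume that $p$ and $q$ are primitive.

Suppose that $v(pq)\neq1$, and let $P$ be a maximal proper filter of the lattice $S$ containing $v(pq)$. If $a,b\notin P$, then by maximality there is $c\in P$ with $a\wedge c=b\wedge c=1$. So $ab\notin P$ by Lemma~\ref{L:Basic}(2). Hence a monomial has its value in $P$ if and only if one of its variables does. It follows that $\{r\in k[X]\mid v(r)\in P\}$ is the ideal generated by the variables with values in~$P$. This ideal is prime. It contains $pq$ but neither $p$ nor $q$, a contradiction.
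\end{proof}

\section{The algebras $\kk{X}$ and their graded morphisms}\label{S:Graded}

For a weighted set $X$, we denote by $\kk{X}$ the reduction of $(k[X],v)$. It is a countable $S$-valued algebra. Its elements are represented by fractions $p/q$ with $q$ primitive, and a morphism defined on $\kk{X}$ is determined by the images of the variables.

Given a grading $\delta$ of $X$, we say that an element of $\kk{X}$ \emph{has degree $e$} if it can be written $p/q$, where $q$ is primitive and homogeneous of some degree $e'$, and $p$ is homogeneous of degree $e+e'$. (We do not need degrees to be unique.) The elements of degree $e$ form a $k$-subspace, and degrees add under multiplication. If a unit has degree~$e$, then its numerator is primitive, so its inverse has degree~$-e$.

\begin{lemma}\label{L:Generic}
Let $X$ and $Y$ be weighted sets, let $\delta\colon Y\to\ZZ^X$ be a grading, and let $a_x\in\kk{Y}$ have value $v(x)$ and degree $e_x$, for each $x\in X$. Then $x\mapsto a_x$ extends to a morphism $\kk{X}\to\kk{Y}$.
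\end{lemma}

\begin{proof}
Let $f\colon k[X]\to\kk{Y}$ be the homomorphism with $f(x)=a_x$. We must show that $f$ preserves values. Let $p=\sum_mc_mm$, where the $m$ are distinct monomials and $c_m\in k\setminus\{0\}$. Write $f(m)=p_m/q$ with a common primitive homogeneous denominator~$q$, where the degree of $p_m$ is that of $q$ plus the exponent vector of~$m$. These degrees are pairwise distinct, so no two of the $p_m$ share a monomial. Therefore
\[
v(f(p))=v\Bigl(\sum\nolimits_mc_mp_m\Bigr)=\bigwedge\nolimits_mv(p_m)=\bigwedge\nolimits_mv(m)=v(p).\qedhere
\]
\end{proof}

\begin{definition}\label{D:Graded}
A morphism $f\colon\kk{X}\to\kk{Y}$ is \emph{graded} if there is a grading $Y\to\ZZ^X$ for which each $f(x)$ has degree~$e_x$.
\end{definition}

Every substitution induces a graded morphism, which we denote by the same letter.

\begin{lemma}\label{L:Comp}
A composite of graded morphisms is graded.
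\end{lemma}

\begin{proof}
Let $f\colon\kk{X}\to\kk{Y}$ and $g\colon\kk{Y}\to\kk{Z}$ be graded, by means of $\delta\colon Y\to\ZZ^X$ and $\eta\colon Z\to\ZZ^Y$. For the grading $\delta\circ\eta$, each $g(y)$ has degree $\delta(y)$. By the closure properties listed before Lemma~\ref{L:Generic}, $g$ sends elements of $\delta$-degree $e$ to elements of $(\delta\circ\eta)$-degree~$e$. Hence $gf(x)$ has degree~$e_x$.
\end{proof}

\section{The Closure Step and the Amalgamation Step}\label{S:Steps}

Both steps use the following way of replacing a cofactor by a unit.

\begin{lemma}\label{L:Absorb}
Let $d$ be a monomial and let $r,r'\in k[X]$, with $v(r)\wedge v(r')=1$ and $v(dr)\leq v(dr')$. Then one can adjoin a variable $t$ in such a way that $r+t$ is primitive and $dr=d(r+t)$ in $\kk{X\sqcup\{t\}}$.
\end{lemma}

\begin{proof}
We have $v(d)=v(dr)\wedge v(dr')=v(d)v(r)$. By Lemma~\ref{L:Basic}(3), there is $w\in S$ such that $v(d)w=0$ and $v(r)\wedge w=1$. Give $t$ the value~$w$.
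\end{proof}

Recall that $k[X]_v$ is the localization of $k[X]$ at the primitive polynomials, and that $\kk{X}$ is a quotient of it. Substitutions extend to these localizations.

\begin{lemma}[The Closure Step]\label{L:Clos}
For all $a,b\in k[X]_v$, there are a substitution $\sigma$ from $X$ to a weighted set $Y$ and a variable $u\in Y$ such that:
\begin{enumerate}[\upshape (1)]
\item $\sigma(a)+u\sigma(b)$ divides both $\sigma(a)$ and $\sigma(b)$ in $k[Y]_v$, hence also in $\kk{Y}$;
\item if $v(a)\leq v(b)$, then $\sigma(a)$ divides $\sigma(b)$ in $\kk{Y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
After clearing a common denominator, we may assume that $a$ and $b$ are polynomials, and we may assume that they are not both zero. By Lemma~\ref{L:Dom}, we can write $\sigma(a)=dr$ and $\sigma(b)=dr'$ with $v(r)\wedge v(r')=1$. Adjoin a variable $u$ of value~$1$. Then $r+ur'$ is primitive, so $\sigma(a)+u\sigma(b)$ is a unit multiple of~$d$. This proves~(1). If $v(a)\leq v(b)$, adjoin also the variable given by Lemma~\ref{L:Absorb}. Then $\sigma(a)$ is a unit multiple of $d$ in $\kk{Y}$, which proves~(2).
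\end{proof}

\begin{lemma}[The Amalgamation Step]\label{L:Amalg}
Let $f\colon\kk{X}\to\kk{Y}$ and $g\colon\kk{X}\to\kk{Z}$ be graded morphisms. Then there are a weighted set $W$ and graded morphisms $f'\colon\kk{Y}\to\kk{W}$ and $g'\colon\kk{Z}\to\kk{W}$ such that $f'f=g'g$.
\end{lemma}

\begin{proof}
We may assume that $Y$ and $Z$ are disjoint. Fix gradings $\lambda\colon Y\to\ZZ^X$ and $\mu\colon Z\to\ZZ^X$ for which $f(x)$ and $g(x)$, respectively, have degree~$e_x$. Set $X'=\{x\in X\mid v(x)\neq0\}$. For $x\in X'$, write
\[
f(x)=p_x/q_x,\qquad g(x)=p'_x/q'_x,
\]
where $p_x,q_x\in k[Y]$, $p'_x,q'_x\in k[Z]$, and the denominators are primitive. Observe that $v(p_x)=v(p'_x)=v(x)\neq0$.

\smallskip
\emph{Making $f$ and $g$ agree up to units.} By Lemma~\ref{L:Dom}, there is a substitution $\sigma$ from $Y\sqcup Z$ to a weighted set $W_0$ such that, for all $x\in X'$,
\begin{equation}\label{Eq:dr}
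\sigma(p_x)=d_xr_x,\qquad\sigma(p'_x)=d_xr'_x,\qquad v(r_x)\wedge v(r'_x)=1,
\end{equation}
with $d_x$ a monomial. Since $v(d_xr_x)=v(d_xr'_x)$, Lemma~\ref{L:Absorb} applies in both directions. So we can adjoin variables $t_x$ and $t'_x$ such that $r_x+t_x$ and $r'_x+t'_x$ are primitive, while $d_xt_x$ and $d_xt'_x$ have value~$0$. Adjoin also a variable $u_x$ of value~$1$. Let $W$ be the result of doing this for all $x\in X'$. We view $\sigma$ as a morphism into $\kk{W}$ on each of $\kk{Y}$ and~$\kk{Z}$.

For $x\in X'$, the elements
\[
\alpha_x=\frac{u_x(r_x+t_x)}{\sigma(q_x)},\qquad
\beta_x=\frac{u_x(r'_x+t'_x)}{\sigma(q'_x)}
\]
are units of $\kk{W}$. They satisfy $u_x\cdot\sigma f(x)=d_x\alpha_x$ and $u_x\cdot\sigma g(x)=d_x\beta_x$. As $u_x$ is a unit, we get
\begin{equation}\label{Eq:Units}
\beta_x\cdot\sigma f(x)=\alpha_x\cdot\sigma g(x).
\end{equation}
For $x\in X\setminus X'$, set $\alpha_x=\beta_x=1$. Then \eqref{Eq:Units} still holds, because $f(x)$ and $g(x)$ are zero.

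\smallskip
\emph{Rescaling the variables.} For $e\in\ZZ^X$, write $\alpha^e=\prod_x\alpha_x^{e(x)}$ and $\beta^e=\prod_x\beta_x^{e(x)}$. Set
\[
f'(y)=\beta^{\lambda(y)}\sigma(y)\quad(y\in Y),\qquad
g'(z)=\alpha^{\mu(z)}\sigma(z)\quad(z\in Z).
\]
We claim that these rules define graded morphisms. By symmetry, it is enough to treat~$f'$. The grading used for $g'$ will be a different one.

Take a grading $W_0\to\ZZ^{Y\sqcup Z}$ as in Definition~\ref{D:Subst} for~$\sigma$, and let $\eta$ be its composite with the projection onto~$\ZZ^Y$. Then $\sigma(y)$ has degree $e_y$ for $y\in Y$, and $\sigma(z)$ has degree $0$ for $z\in Z$. In particular, the polynomials $\sigma(p'_x)$ and $\sigma(q'_x)$ are homogeneous of degree~$0$. By~\eqref{Eq:dr}, $r'_x$ is homogeneous of degree $-\eta(d_x)$. Extend $\eta$ to $W$ by
\[
\eta(t_x)=0,\qquad\eta(t'_x)=-\eta(d_x),\qquad\eta(u_x)=\eta(d_x).
\]
Now every $\beta_x$ is a unit of degree~$0$. Hence $f'(y)$ has degree $e_y$ and value $v(y)$, and the claim follows from Lemma~\ref{L:Generic}.

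\smallskip
\emph{Commutativity.} If $p\in k[Y]$ is homogeneous of $\lambda$-degree~$e$, then $f'(p)=\beta^e\sigma(p)$. Taking quotients, we get the same formula for every element of $\kk{Y}$ of $\lambda$-degree~$e$. Thus $f'f(x)=\beta_x\cdot\sigma f(x)$, and likewise $g'g(x)=\alpha_x\cdot\sigma g(x)$. By~\eqref{Eq:Units}, the morphisms $f'f$ and $g'g$ agree on~$X$, so they are equal.
\end{proof}

\section{Proof of the main result}\label{S:Main}

\begin{definition}\label{D:Atlas}
A \emph{chart} of an $S$-valued algebra $A$ is a morphism $c\colon\kk{X}\to A$, where $X$ is a weighted set. We write $c\preceq c'$ if $c=c'h$ for some graded morphism~$h$. By Lemma~\ref{L:Comp}, this is a preorder. An \emph{atlas} of $A$ is a countable, upward directed set of charts whose images cover~$A$. A \emph{charted algebra} is an $S$-valued algebra with a specified atlas.
\end{definition}

Charted algebras are countable. The simplest one is $\kk{\varnothing}$, with the identity as its only chart.

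Let $\varphi\colon S\to T$ be a homomorphism of B\'ezout monoids. A \emph{$\varphi$-morphism} from an $S$-valued algebra $A$ to a $T$-valued algebra $B$ is a $k$-algebra homomorphism $f$ such that $v\circ f=\varphi\circ v$. For a set $X$ weighted in~$S$, let $X^\varphi$ be the same set with the weights $\varphi\circ v$. The valuation of $k[X^\varphi]$ is $\varphi\circ v$, because $\varphi$ preserves products and finite meets. Hence every chart $c\colon\kk{X}\to A$ gives a chart
\[
f_*c\colon\kk{X^\varphi}\to B,\qquad x\mapsto f(c(x)).
\]
We have $(gf)_*=g_*f_*$. Moreover, $c\preceq c'$ implies $f_*c\preceq f_*c'$, since the homogeneous fractions that define a graded morphism over $S$ also define one over~$T$. A $\varphi$-morphism $f$ between charted algebras is \emph{compatible} if $f_*$ maps the atlas of $A$ into that of~$B$.

\begin{lemma}\label{L:Limit}
Let $I$ be a countable chain and let $(S_i,\varphi_{ij})$ be a direct system of B\'ezout monoids over~$I$. Let $(A_i,f_{ij})$ be a direct system, where $A_i$ is a charted $S_i$-valued algebra and $f_{ij}$ is a compatible $\varphi_{ij}$-morphism. Let $\psi_i\colon S_i\to T$ be homomorphisms to a B\'ezout monoid $T$, with $\psi_j\varphi_{ij}=\psi_i$. Then there are a charted $T$-valued algebra $B$ and compatible $\psi_i$-morphisms $g_i\colon A_i\to B$ with $g_jf_{ij}=g_i$.
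\end{lemma}

\begin{proof}
If $I$ is empty, take $B=\kk{\varnothing}$. Otherwise, the maps $\psi_i\circ v$ induce a valuation on the $k$-algebra $\varinjlim A_i$. Let $B$ be its reduction and let the $g_i$ be the canonical maps. Consider the charts $(g_i)_*c$, for $i\in I$ and $c$ in the atlas of~$A_i$. They form a countable set, which is directed because the $f_{ij}$ are compatible and each $(g_i)_*$ preserves~$\preceq$.

Every element of $B$ can be written $g_i(a)/g_i(a')$, where $g_i(a')$ has value~$1$. Choose $c$ in the atlas of $A_i$ whose image contains $a$ and~$a'$. The image of $(g_i)_*c$ contains $g_i(a)$ and $g_i(a')$. It is a $T$-valued algebra, so it also contains their quotient.
\end{proof}

\begin{theorem}[Main Theorem]\label{T:Main}
Let $\varphi\colon S\to T$ be a homomorphism of B\'ezout monoids, let $A$ be a charted $S$-valued algebra, and let $\Sigma$ be a countable subset of~$T$. Then there are a closed charted $T$-valued algebra $B$, with $\Sigma\subseteq v[B]$, and a compatible $\varphi$-morphism $f\colon A\to B$.
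\end{theorem}

If $S=\Dv A$, $v(a)=aA$, and $\Sigma=T$, then Lemma~\ref{L:Closed} turns this into the statement given in Section~\ref{S:Intro}.

\begin{proof}
By Lemma~\ref{L:Limit}, with $I$ a singleton, we may assume that $S=T$ and that $\varphi$ is the identity. Write $\Sigma\cup\{1\}=\{s_n\mid n<\omega\}$. Choose a cofinal sequence $c_0\preceq c_1\preceq\cdots$ in the atlas of~$A$, say $c_n\colon A_n\to A$ with $A_n=\kk{X_n}$. Then $c_n=c_{n+1}h_n$ for graded morphisms~$h_n$, and $A$ is the colimit of the~$A_n$.

We construct algebras $B_n=\kk{Y_n}$, and graded morphisms $f_n$ and $g_n$ making the following diagram commute.
\[
\begin{tikzcd}
A_0\arrow[r,"h_0"]\arrow[d,"f_0"'] & A_1\arrow[r,"h_1"]\arrow[d,"f_1"'] & A_2\arrow[r]\arrow[d,"f_2"'] & \cdots\\
B_0\arrow[r,"g_0"'] & B_1\arrow[r,"g_1"'] & B_2\arrow[r] & \cdots
\end{tikzcd}
\]
Fix an enumeration $((i_n,j_n)\mid n<\omega)$ of $\omega\times\omega$ with $i_n\leq n$. As soon as $B_i$ is defined, we also fix an enumeration of $B_i\times B_i$ by~$\omega$.

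Start with $B_0=A_0$ and $f_0=\mathrm{id}$. Given $f_n$, Lemma~\ref{L:Amalg} provides graded morphisms $g'\colon B_n\to\kk{W}$ and $f'\colon A_{n+1}\to\kk{W}$ with $g'f_n=f'h_n$. Take the image in $\kk{W}$ of the $j_n$th pair of elements of~$B_{i_n}$, and apply Lemma~\ref{L:Clos} to representatives of that pair in $k[W]_v$. Then adjoin a variable of value~$s_n$. Let $\sigma\colon\kk{W}\to B_{n+1}$ be the resulting graded morphism, and set $g_n=\sigma g'$ and $f_{n+1}=\sigma f'$.

Let $B=\varinjlim B_n$, with canonical morphisms $b_n\colon B_n\to B$. Every pair of elements of $B$ is treated at some stage, and divisibility persists at the later stages. Hence $B$ is closed. Also, $\Sigma\subseteq v[B]$. The $f_n$ induce a morphism $f\colon A\to B$ with $fc_n=b_nf_n$.

We give $B$ the atlas consisting of all the $b_n$ and all the $fc$, for $c$ in the atlas of~$A$. This set is directed: we have $b_n\preceq b_{n+1}$, and $c\preceq c_n$ implies $fc\preceq fc_n\preceq b_n$. By construction, $f$ is compatible.
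\end{proof}

We now iterate Theorem~\ref{T:Main}, in the manner of~\cite{PW}.

\begin{theorem}\label{T:Forest}
Let $F$ be a forest in which each element has countably many predecessors. Then every commutative diagram $(S_t,\varphi_{st}\mid s\leq t\text{ in }F)$ of countable B\'ezout monoids is isomorphic to the image under $\Dv$ of a commutative diagram of countable B\'ezout $k$-algebras.
\end{theorem}

\begin{proof}
By recursion on the height of~$t$, we construct a closed charted $S_t$-valued algebra $R_t$ with surjective valuation, and compatible $\varphi_{st}$-morphisms $f_{st}\colon R_s\to R_t$ forming a commutative diagram. At~$t$, apply Lemma~\ref{L:Limit} to the chain of predecessors of~$t$, with $T=S_t$ and $\psi_s=\varphi_{st}$. This gives a charted algebra $B$ and maps $g_s\colon R_s\to B$. Theorem~\ref{T:Main}, applied to~$B$, the identity of~$S_t$, and $\Sigma=S_t$, gives $f\colon B\to R_t$. Set $f_{st}=fg_s$ for $s<t$.

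The isomorphisms $\Dv R_t\to S_t$ of Lemma~\ref{L:Closed} are natural in~$t$, because $v\circ f_{st}=\varphi_{st}\circ v$.
\end{proof}

In particular, every homomorphism between countable B\'ezout monoids is, up to isomorphism, of the form~$\Dv f$.

\begin{corollary}\label{C:Al1}
For a countable field $k$ and a monoid $S$ with at most $\aleph_1$ elements, the following conditions are equivalent:
\begin{enumerate}[\upshape (i)]
\item $S\cong\Dv R$ for some B\'ezout $k$-algebra $R$ of stable range one, with at most $\aleph_1$ elements;
\item $S\cong\Dv R$ for some arithmetical ring~$R$;
\item $S$ is a B\'ezout monoid.
\end{enumerate}
\end{corollary}

\begin{proof}
B\'ezout rings are arithmetical, so (i) implies~(ii). That (ii) implies (iii) is \cite[Proposition~1.6]{AMV}.

Assume (iii), and write $S=\{s_\xi\mid\xi<\omega_1\}$. Carry out the recursion from the proof of Theorem~\ref{T:Forest} along the chain~$\omega_1$, with all the monoids equal to $S$ and all the monoid maps equal to the identity, but with $\Sigma=\{s_\xi\}$ at stage~$\xi$. (Neither Lemma~\ref{L:Limit} nor Theorem~\ref{T:Main} requires the monoids to be countable.) We obtain a direct system of countable closed $S$-valued algebras $R_\xi$ with $s_\xi\in v[R_\xi]$. Its colimit $R$ is a closed $S$-valued algebra with at most $\aleph_1$ elements, and its valuation is onto~$S$. Now (i) follows from Lemma~\ref{L:Closed}.
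\end{proof}

\begin{corollary}\label{C:FO}
Every B\'ezout monoid has an ultrapower isomorphic to the divisibility monoid of a B\'ezout ring. Consequently, a first-order sentence in the language of monoids holds in $\Dv R$ for all B\'ezout rings $R$ if and only if it holds in all B\'ezout monoids.
\end{corollary}

\begin{proof}
Definition~\ref{D:Bez} is first-order, so a B\'ezout monoid $S$ has a countable elementary submonoid~$S_0$, which is again a B\'ezout monoid. By Corollary~\ref{C:Al1}, $S_0\cong\Dv R$ for a B\'ezout ring~$R$. By the Keisler--Shelah Theorem~\cite{She}, any two elementarily equivalent structures have isomorphic ultrapowers, so $S^{\mathcal U}\cong S_0^{\mathcal U}$ for some ultrafilter~$\mathcal U$. Both the B\'ezout property and the relation $aR=bR$ are first-order. Hence $R^{\mathcal U}$ is a B\'ezout ring and $\Dv(R^{\mathcal U})\cong(\Dv R)^{\mathcal U}\cong S^{\mathcal U}$.
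\end{proof}

\section{Quotients of domains}\label{S:Dom}

In the countable case the Amalgamation Step is not needed, and we obtain more.

\begin{theorem}\label{T:Dom}
Every countable B\'ezout monoid $S$ is the divisibility monoid of a quotient of a B\'ezout domain.
\end{theorem}

\begin{proof}
We may assume that $0\neq1$ in~$S$, so that every $k[Y]_v$ is a domain. Starting from $Y_0=\varnothing$, construct weighted sets $Y_n$ and substitutions from $Y_n$ to~$Y_{n+1}$. With the bookkeeping used for Theorem~\ref{T:Main}, we arrange that every element of $S$ is the value of some variable, and that every pair in every $k[Y_i]_v$ is eventually treated by Lemma~\ref{L:Clos}. Then $D=\varinjlim k[Y_n]_v$ is a domain, and it is B\'ezout by Lemma~\ref{L:Clos}(1). Its quotient $\varinjlim\kk{Y_n}$ is a closed $S$-valued algebra with surjective valuation, so Lemma~\ref{L:Closed} applies.
\end{proof}

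The monoid in the next proof is a \emph{condensate} of a square diagram, in the sense of Gillibert and Wehrung~\cite{GW}. We describe it directly.

\begin{theorem}\label{T:NoDom}
There is a B\'ezout monoid of cardinality $\aleph_1$ that is not the divisibility monoid of any quotient of a Pr\"ufer domain.
\end{theorem}

\begin{proof}
We use four totally ordered B\'ezout monoids. Let $S_0$, $S_1$, and $S_3$ be the free monoids on $g$, $x$, and $\pi$, respectively, each with a zero adjoined. Let
\[
S_2=\{\pi^j\mid j\geq0\}\cup\{y^i\pi^j\mid i>0,\ j\in\ZZ\}\cup\{0\}
\]
be the positive cone of the lexicographically ordered group~$\ZZ^2$, with a zero adjoined. Consider the commutative square
\[
\begin{tikzcd}[column sep=huge]
S_0\arrow[r,"g\mapsto x^2"]\arrow[d,"g\mapsto y^2\pi"'] & S_1\arrow[d,"x\mapsto0"]\\
S_2\arrow[r] & S_3
\end{tikzcd}
\]
whose bottom arrow fixes the powers of $\pi$ and sends all other elements to~$0$. The four arrows preserve products and the lattice operations.

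Let $\Omega=(\omega\cup\{\infty\})\times(\omega_1\cup\{\infty\})$. For $n<\omega$ and $\xi<\omega_1$, set
\[
S_{(\infty,\infty)}=S_0,\qquad S_{(\infty,\xi)}=S_1,\qquad S_{(n,\infty)}=S_2,\qquad S_{(n,\xi)}=S_3.
\]
Given finite sets $E\subseteq\omega$ and $F\subseteq\omega_1$ and a point $p\in\Omega$, let $p^{E,F}$ be obtained from $p$ by replacing its first coordinate by $\infty$ unless it lies in~$E$, and its second coordinate by $\infty$ unless it lies in~$F$. Let $S^{E,F}$ consist of all $s\in\prod_pS_p$ such that, for every~$p$, the entry $s(p)$ is the image of $s(p^{E,F})$ along the square.

Then $S^{E,F}$ is a submonoid and a sublattice of the product. It is isomorphic to the finite product of the $S_p$ with $p=p^{E,F}$, so it is a B\'ezout monoid. It increases with $E$ and~$F$. Hence the union $S$ of all the $S^{E,F}$ is a B\'ezout monoid, of cardinality~$\aleph_1$. Each projection $S\to S_p$ is onto, and for every $s\in S$:
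\begin{enumerate}[\upshape (a)]
\item for fixed $n$, $s(n,\xi)$ is the image of $s(n,\infty)$ for all but finitely many~$\xi$;
\item for fixed $\xi$, $s(n,\xi)$ is the image of $s(\infty,\xi)$ for all but finitely many~$n$.
\end{enumerate}

Suppose that $S\cong\Dv(D/N)$, with $D$ a Pr\"ufer domain. The nonzero finitely generated ideals of $D$ form the positive cone $G^+$ of the $\ell$-group $G$ of invertible fractional ideals. Extension of ideals gives a surjective homomorphism $h\colon G^+\cup\{0\}\to S$. Let $h_p$ be its composite with the projection onto~$S_p$. We shall use the following fact:
\begin{itemize}
\item[$(*)$] If $h_p(a)=h_p(b)\neq0$, then $ab'=ba'$ for some $a',b'\in G^+$ with $h_p(a')=h_p(b')=1$.
\end{itemize}
Indeed, write $a=(a\wedge b)a'$ and $b=(a\wedge b)b'$, and cancel the nonzero element $h_p(a\wedge b)=h_p(a)$ in~$S_p$.

Choose $\tilde g\in G^+$ such that $h(\tilde g)$ is the element of $S^{\varnothing,\varnothing}$ with entry $g$ at $(\infty,\infty)$. By $(*)$, for all $\xi<\omega_1$ and $n<\omega$ there are equations
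\begin{equation}\label{Eq:Parity}
\tilde g\,a_\xi=x_\xi^2\,a'_\xi,\qquad\tilde g\,b_n=y_n^2\,\pi_n\,b'_n
\end{equation}
in $G^+$, where $h_{(\infty,\xi)}$ sends $x_\xi,a_\xi,a'_\xi$ to $x,1,1$, and $h_{(n,\infty)}$ sends $y_n,\pi_n,b_n,b'_n$ to $y,\pi,1,1$.

Since $\omega_1$ is uncountable, (a) provides $\xi$ such that $h_{(n,\xi)}$ sends $\pi_n,b_n,b'_n$ to $\pi,1,1$ for every~$n$. By~(b), we can then choose $n$ such that $h_{(n,\xi)}$ also sends $a_\xi$ and $a'_\xi$ to~$1$. In~$G$, write $x_\xi/y_n=z/z'$ with $z,z'\in G^+$ and $z\wedge z'=1$. Eliminating $\tilde g$ from~\eqref{Eq:Parity} gives
\[
z^2\,a'_\xi\,b_n=z'^2\,\pi_n\,a_\xi\,b'_n.
\]
So the images $\bar z$ and $\bar z'$ of $z$ and $z'$ under $h_{(n,\xi)}$ satisfy $\bar z^2=\bar z'^2\pi$ and $\bar z\wedge\bar z'=1$. As $S_3$ is a chain, one of them equals~$1$. But $\pi$ is neither a unit nor a square in~$S_3$, a contradiction.
\end{proof}

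By Corollary~\ref{C:Al1}, this monoid is nevertheless the divisibility monoid of a B\'ezout ring.

\section{Open problems}\label{S:Pbs}

The lifting theorem of~\cite{PW} starts from an arbitrary countable Abelian $\ell$-group, whereas Theorem~\ref{T:Main} starts from a ring with an atlas.

\begin{problem}
Let $A$ be any countable B\'ezout ring and let $T$ be a countable B\'ezout monoid. Is every homomorphism $\Dv A\to T$ of the form $\iota\circ\Dv f$, for a homomorphism $f\colon A\to B$ of B\'ezout rings and an isomorphism $\iota\colon\Dv B\to T$?
\end{problem}

Corollary~\ref{C:Al1} represents objects of size~$\aleph_1$, but Theorem~\ref{T:Forest} represents only arrows between countable objects.

\begin{problem}
Is every homomorphism between B\'ezout monoids of cardinality $\aleph_1$ induced, up to isomorphism, by a homomorphism of B\'ezout rings?
\end{problem}

\end{document}
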